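\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}

\def\app#1{{Appendix~\ref{#1}}}
\def\sect#1{{Section~\ref{#1}}}
\def\eq#1{{Eq.~(\ref{#1})}}
\def\dd{\mathrm{d}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\title{Thermality of quasi-de Sitter spacetimes to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier transform of a field mode with respect to cosmic time gives the amplitudes for a co-moving detector to be excited or de-excited while emitting into that mode. In de Sitter spacetime these mixing coefficients obey detailed balance at the temperature $H/2\pi$. Singh, Ganguly and Padmanabhan asked what happens when the universe is only approximately de Sitter, and estimated the first order effect of dust on a massless field. We solve this problem to all orders in the inverse wave number. The solution covers any non-tachyonic scalar field in any dimension, any adiabatic vacuum of infinite order, and any expansion rate which approaches $H$ as a series in positive powers of $1/a$. We prove that detailed balance holds to all orders if and only if this series is even in $1/a$. Thus in (1+3) dimensions radiation preserves it and dust does not. At every order the two leading terms at high frequency are independent of the mass, the coupling and the dimension, and we sum them in closed form. The resulting inverse temperature is the integral of the event horizon radius around a circle in the complex plane of the scale factor. For dust and a cosmological constant this temperature is unchanged at every order, and the Boltzmann ratio acquires the factor $[(\rho_\Lambda+\rho_m)/(\rho_\Lambda-\rho_m)]^{1/2}$. We also correct the published first order spectrum for this model.
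\end{abstract}

\section{Introduction}\label{sec:intro}

A geodesic observer in de Sitter spacetime finds the Bunch-Davies vacuum \cite{BD} to be thermal at the temperature $H/2\pi$ \cite{GH,GP}. The usual derivations depend on a static coordinate system or on the de Sitter group. Both are lost as soon as the universe contains matter, so one would like to know how much of the thermal behaviour survives without them.

Singh, Ganguly and Padmanabhan \cite{SGP} posed this question in a form which needs only the Friedmann coordinates. They resolved a mode of wave number $k$ into the waves $e^{\mp i\nu t}$, where $t$ is the cosmic time, and showed that the resulting \emph{mixing coefficients} $\alpha_\nu$ and $\beta_\nu$ govern the transitions of a co-moving detector. In de Sitter spacetime these obey the detailed balance relation $|\beta_\nu/\alpha_\nu|^2=e^{-2\pi\nu/H}$. The same authors set up a first order perturbation theory for a massless field in a quasi-de Sitter universe and applied it to dust with a cosmological constant. The coefficients were studied further in Ref.~\cite{Lochan} and, for a sudden transition to radiation domination, in Ref.~\cite{SM}.

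Other probes of thermality away from de Sitter spacetime have been applied mainly to conformal fields, whose modes are elementary. Obadia \cite{Obadia} extracted an effective temperature from the Wightman function, and Acquaviva et al.\ \cite{Acq} showed that a detector in a universe with dust approaches the de Sitter response at late times. Landau and Leonhardt \cite{LL} computed a time dependent Wigner spectrum for a fluid with a cosmological constant. They found good Planck fits at low frequency, and noted that the poles of the correlator contribute a Planck spectrum at the asymptotic temperature. They left open both the condition for thermality and a formula for the temperature. On the negative side, Blommaert, Kudler-Flam and Urbach \cite{BKU} showed that de Sitter spacetime is the only asymptotically de Sitter background with an exactly thermal (KMS) state along a worldline. Creminelli, Gamb\'in Egea and Riccardi \cite{CGR} kept the de Sitter metric and showed that dynamics with a preferred foliation generally violates the KMS condition.

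To our knowledge, none of this work determines how large the failure of detailed balance is for a given expansion history and a general scalar field. We shall do so for the mixing coefficients. Modes of large $k$ leave the horizon late, when the matter is dilute, so the natural small parameter is $H/k$. We obtain the following results, with remainder estimates.
\begin{enumerate}
\item The spectrum has a complete expansion in powers of $H/k$, which is independent of the adiabatic vacuum and of the way the detector is switched on. Its frequency dependence follows from an explicit recursion, without solving for the modes.
\item Detailed balance holds to all orders if and only if the expansion rate is an even series in $1/a$. Otherwise it fails exactly at the order of the first term which is not even.
\item The two highest powers of $\nu$ in every order are universal, and can be summed to \eq{master}.
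\item For the example of Ref.~\cite{SGP}, the leading effect of dust is to multiply $|\alpha_\nu|^2$ and $|\beta_\nu|^2$ by $1\mp2\nu^3/k^3$. This differs from the expression given there, and we locate the source of the difference.
\end{enumerate}

Some of the ingredients have antecedents. Bogoliubov integrals have been expanded term by term about a black hole horizon \cite{Kiefer}. A footnote in Ref.~\cite{CGR} observes that detailed balance follows when a mode continues into its complex conjugate under reversal of conformal time, and this is the mechanism behind the ``if'' part of the second result. Evenness of a metric at conformal infinity is a familiar condition in scattering theory \cite{Gui,Vasy}. The method we use for solving difference equations is N\"orlund's \cite{Norlund}.

We recall the de Sitter coefficients in \sect{sec:ds}. \sect{sec:modes} specifies the backgrounds and states and gives the form of the expansion, whose terms are determined in \sect{sec:all}. Detailed balance and the temperature are the subject of \sect{sec:thermal}. We work out the universe with dust in \sect{sec:dust} and conclude in \sect{sec:concl}. The estimates are proved in two appendices.

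\section{Mixing coefficients in de Sitter spacetime}\label{sec:ds}

Consider the metric $ds^2=dt^2-a^2(t)\,d\mathbf{x}^2$ in $(1+d)$ dimensions, $d\ge1$, and write $h=\dot a/a$ and $u=1/a$. The modes $\psi_k(t)e^{i\mathbf{k\cdot x}}$ of a scalar field of mass $m$ and curvature coupling $\xi$ satisfy
\begin{equation}\label{kg}
\ddot\psi_k+d\,h\,\dot\psi_k+(k^2u^2+M^2)\psi_k=0,\qquad M^2=m^2+\xi d\left[(d+1)h^2+2\dot h\right].
\end{equation}
We choose units in which the late time value $H$ of $h$ is unity. We assume that $M_0^2=m^2+\xi d(d+1)$ is non-negative, which includes the massless minimally coupled field. It is convenient to define
\begin{equation}
\mu=\sqrt{d^2/4-M_0^2},\qquad \sigma_\pm=d/2\pm\mu,\qquad z=e^{-t},\qquad \kappa=e^{-i\pi/2}k .
\end{equation}

When $a=e^t$, the Bunch-Davies modes are
\begin{equation}
\psi_k=\frac{z^{(d-1)/2}}{\sqrt{2k}}\,\phi_0(\kappa z),\qquad \phi_0(Y)=\sqrt{\frac{2Y}{\pi}}\,K_\mu(Y).
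\end{equation}
With the usual $i\epsilon$ prescription, the transform $\int\dd t\,e^{-st}\psi_k$ is the Mellin transform of a Bessel function, and equals
\begin{equation}\label{Fds}
F^{dS}_k(s)=\frac{\kappa^{-s-(d-1)/2}}{\sqrt{2k}}\,G(s),\qquad
G(s)=\frac{2^{s+(d-3)/2}}{\sqrt\pi}\,\Gamma\Big(\frac{s+\sigma_+}{2}\Big)\Gamma\Big(\frac{s+\sigma_-}{2}\Big).
\end{equation}
The function $G$ has no zeros and satisfies $G(s+2)=(s^2+ds+M_0^2)G(s)$.

The coefficients $\alpha_\nu$ and $\beta_\nu$, with $\nu>0$, are the values of the transform at $s=-i\nu$ and $s=i\nu$. Up to a common constant, $|\beta_\nu|^2$ is the lowest order probability that a co-moving detector with gap $\nu$ is excited while emitting into the mode $\mathbf{k}$, and $|\alpha_\nu|^2$ is the corresponding probability of de-excitation \cite{SGP}. Since $|G(i\nu)|=|G(-i\nu)|$ and $|\kappa^{\pm i\nu}|=e^{\pm\pi\nu/2}$, their ratio is $e^{-2\pi\nu}$. For $d=3$ and $m=\xi=0$ we have $G=(s+1)\Gamma(s)$, which reproduces the spectrum of Ref.~\cite{SGP}:
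\begin{equation}\label{dsspec}
|\beta^{dS}_\nu|^2=e^{-2\pi\nu}|\alpha^{dS}_\nu|^2=\frac{\pi}{k^3\nu}\,\frac{1+\nu^2}{e^{2\pi\nu}-1}.
\end{equation}

\section{Scalar field modes in quasi-de Sitter spacetime}\label{sec:modes}

\subsection{The background}

Let $a(t)$ be smooth and positive for $t>t_0$, and suppose that at late times
\begin{equation}\label{bg}
h^2\sim1+\sum_{p>0}\Omega_p\,u^p .
\end{equation}
The exponents run over a set $\mathcal P$ of positive real numbers, closed under addition, with finitely many elements below any bound. Sums marked $p\ge0$ include $p=0$ as well. For functions of time, $\sim$ means that the remainder after the terms with $p<N$ is $O(u^N)$ for every $N$, and remains so under repeated application of $u\partial_u$.

A fluid whose pressure is $w$ times its density contributes the exponent $p=d(1+w)$. Hence \eq{bg} covers a cosmological constant together with any finite mixture of such fluids with $w>-1$. The $\Omega_p$ need not be small, and the series need not converge. We shall also need the coefficients defined by
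\begin{equation}\label{gl}
\frac1h\sim1+\sum_{p>0}\gamma_p u^p,\qquad \ln h^2\sim\sum_{p>0}\lambda_pu^p .
\end{equation}

We fix the origin of time by $ae^{-t}\to1$, and let $x=\int_t^\infty\dd t'/a$ be the co-moving radius of the event horizon. From $\dd\ln z=\dd u/(uh)$ and $\dd x=\dd u/h$ we see that $z/u$ and $x/u$ are series of the type (\ref{bg}). Any such series in one of the variables $u,z,x$ can therefore be re-expanded in the other two. In particular, $v_k=a^{(d-1)/2}\psi_k$ obeys
\begin{equation}\label{veq}
\partial_x^2v_k+(k^2-U)v_k=0,\qquad
U=\frac{\partial_x^2\,a^{(d-1)/2}}{a^{(d-1)/2}}-a^2M^2=\frac{\mu^2-\frac14+Q(x)}{x^2},
\end{equation}
with $Q\sim\sum_{p>0}Q_px^p$.

\subsection{The choice of state and the expansion at large $k$}

There is no preferred vacuum in such a universe, and we shall not select one. We normalize the modes by $v_k^*\partial_xv_k-v_k\partial_xv_k^*=i$ and require only that
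\begin{equation}\label{state}
\partial_x^j\big(\sqrt{2k}\,e^{-ikx}v_k\big)=O(1)\quad\mbox{as }k\to\infty,\qquad j=0,1,2,\dots
\end{equation}
on compact time intervals. Every adiabatic vacuum of infinite order has this property, because its modes agree with the WKB series to all orders in $1/k$. These are the standard homogeneous Hadamard vacua \cite{LR,JS}.

The universe may have a beginning, so the detector has to be switched on. Let $\chi(t)$ be any smooth function which vanishes up to some time $t_1>t_0$ and equals one at late times. We define
\begin{equation}\label{Fdef}
F_k(s)=\int\dd t\,\chi(t)\,e^{-st}\psi_k(t),\qquad \alpha_\nu=F_k(-i\nu+0),\quad\beta_\nu=F_k(i\nu+0).
\end{equation}

It is not obvious that this integral can be expanded in the $\Omega_p$, since it includes epochs in which the matter dominates. The expansion exists because a mode of large $k$ oscillates rapidly during those epochs. We prove in \app{app:exp} that, for every $N$ and every fixed $s\ne0$ with $\re s\ge0$,
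\begin{equation}\label{exp}
F_k(s)=c_k\,F_k^{dS}(s)\,\exp\Big[\sum_{0<p<N}\kappa^{-p}\ell_p(s)+O(k^{-N})\Big].
\end{equation}
\emph{The functions $\ell_p$ are independent of the state and of $\chi$.} They are real for real $s>0$, and holomorphic in a neighbourhood of the half plane $\re s\ge0$ with the origin removed. The constant $c_k$ is independent of $s$. Its phase is a convention, and its modulus has an expansion in the powers $k^{-p}$, beginning with $1$, which is also independent of the state and of $\chi$.

\section{Mixing coefficients to all orders}\label{sec:all}

\subsection{A difference equation}

Let us expand the coefficients of \eq{kg} in $z$:
\begin{equation}
h\sim\sum_{p\ge0}h_pz^p,\qquad M^2\sim\sum_{p\ge0}m_pz^p,\qquad u^2\sim z^2\sum_{p\ge0}b_pz^p,
\end{equation}
where $h_0=b_0=1$ and $m_0=M_0^2$. We multiply \eq{kg} by $\chi e^{-st}$, with $\re s>0$, and integrate by parts. Each factor $z^p$ shifts $s$ to $s+p$. By the last step of \app{app:exp}, a remainder $O(z^N)$ contributes at relative order $k^{-N}$, and the terms containing derivatives of $\chi$ are smaller than any power. Hence, as an identity between asymptotic series in $1/\kappa$,
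\begin{equation}\label{diffF}
s^2F_k(s)+\sum_{p\ge0}\big[d(s+p)h_p+m_p\big]F_k(s+p)=\kappa^2\sum_{p\ge0}b_pF_k(s+2+p).
\end{equation}
Inserting \eq{exp}, and writing $L=\sum_{p>0}\kappa^{-p}\ell_p$, we get
\begin{align}\label{diffL}
&\sum_{p\ge0}\frac{b_p}{\kappa^p}\frac{G(s+2+p)}{G(s+2)}\,e^{L(s+2+p)-L(s)}\nonumber\\
&\qquad\qquad=1+\sum_{p>0}\frac{d(s+p)h_p+m_p}{\kappa^p}\,\frac{G(s+p)}{G(s+2)}\,e^{L(s+p)-L(s)} .
\end{align}
The coefficient of $\kappa^{-p}$ in this equation has the form
\begin{equation}\label{step}
\ell_p(s+2)-\ell_p(s)=D_p(s),
\end{equation}
where $D_p$ is a finite expression in ratios of $G$ and in differences $\ell_q(s+c)-\ell_q(s)$ with $q<p$.

By itself, \eq{step} leaves a periodic function undetermined. In \app{app:diff} we show that the positive frequency condition reduces this function to a constant, and that
\begin{equation}\label{sol}
\ell_p'(s)=-D_p'(s)+\frac\pi8\int_{-\infty}^\infty\frac{D_p(s+1+i\tau)}{\cosh^2(\pi\tau/2)}\,\dd\tau .
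\end{equation}
Equations (\ref{diffL}) and (\ref{sol}) determine the frequency dependence of the mixing coefficients recursively, to every order.

The source is particularly simple when $p$ is not a sum of smaller exponents. Then $u/z$ contains the term $\Omega_pz^p/2p$, so that $b_p=\Omega_p/p$, $h_p=\Omega_p/2$ and $m_p=\xi d(d+1-p)\Omega_p$. This gives
\begin{equation}\label{first}
D_p(s)=\Omega_p\frac{G(s+p)}{G(s+2)}\left[\frac{d(s+p)}2+\xi d(d+1-p)-\frac{(s+p+\sigma_+)(s+p+\sigma_-)}{p}\right].
\end{equation}

\subsection{Behaviour at high frequency}

\app{app:diff} also shows that $\ell_p'$ has an expansion
\begin{equation}
\ell_p'(s)=A_ps^p+B_ps^{p-1}+O(s^{p-2})
\end{equation}
as $|s|\to\infty$, uniformly in $\re s\ge0$. We can find $A_p$ and $B_p$ for all $p$ at once. Put $\zeta=s/\kappa$ and regard \eq{diffF}, divided by $s^2F_k(s)$, as a formal series in $\zeta$. Each coefficient of this series is a finite sum and can be expanded in $1/s$. The error terms in this subsection are meant in that sense.

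Stirling's formula gives $G'/G=\ln s+(d-2)/2s+O(s^{-2})$. Therefore $\partial_s\ln F_k=\ln Z+E/s+O(s^{-2})$, where
\begin{equation}
Z(\zeta)=\zeta\exp\sum_{p>0}A_p\zeta^p,\qquad E(\zeta)=\frac{d-2}2+\sum_{p>0}B_p\zeta^p .
\end{equation}
Integrating from $s$ to $s+c$, we find
\begin{equation}
\frac{F_k(s+c)}{F_k(s)}=Z^c\left[1+\frac1s\Big(cE+\frac{c^2}2\frac{\zeta Z'}Z\Big)+O(s^{-2})\right].
\end{equation}
A factor $c$ multiplying $z^c$ is produced by the operator $\vartheta=z\partial_z=hu\partial_u$. Thus \eq{diffF} becomes
\begin{equation}\label{wkb}
1+\frac{d\,h}s=\frac1{\zeta^2}\left[u^2+\frac1s\Big(E\,\vartheta(u^2)+\frac{\zeta Z'}{2Z}\,\vartheta^2(u^2)\Big)\right]+O(s^{-2}),
\end{equation}
with $h$ and $u$ evaluated at $z=Z(\zeta)$.

At leading order this says that $u=\zeta$. So $Z$ is just $z$ expressed as a function of $u$, and $\zeta Z'/Z=1/h$. At the next order we use $\vartheta(u^2)=2hu^2$ and $\vartheta^2(u^2)=(4h^2+2hu\,\partial_uh)u^2$ to obtain
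\begin{equation}
d\,h=2hE+2h+u\,\partial_uh,\qquad\mbox{that is,}\qquad E=\frac{d-2}2-\frac14\,u\,\partial_u\ln h^2 .
\end{equation}
Comparison with \eq{gl} now gives
\begin{equation}\label{high}
\ell_p'(s)=\frac{\gamma_p}p\,s^p-\frac{p\lambda_p}4\,s^{p-1}+O(s^{p-2}).
\end{equation}
The mass, the coupling and the dimension have dropped out of both terms.

\section{Thermality in quasi-de Sitter spacetime}\label{sec:thermal}

\subsection{The condition for detailed balance}

The constant $c_k$ cancels in the ratio of the mixing coefficients. Using $\kappa^{-p}=e^{i\pi p/2}k^{-p}$ and $\ell_p(i\nu)=\ell_p(-i\nu)^*$ in \eq{exp}, we get
\begin{equation}\label{ratio}
\ln\frac{|\beta_\nu|^2}{|\alpha_\nu|^2}=-2\pi\nu+\sum_{0<p<N}\frac{\Delta_p(\nu)}{k^p}+O(k^{-N}),\qquad
\Delta_p=4\sin\frac{\pi p}2\;\im\ell_p(-i\nu).
\end{equation}
The difference $\ell_p(i\nu)-\ell_p(-i\nu)$ is the integral of \eq{high} over a semicircle in the right half plane. Hence, as $\nu\to\infty$,
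\begin{equation}\label{Dhigh}
\Delta_p(\nu)=-\frac{2\gamma_p\sin\pi p}{p(p+1)}\,\nu^{p+1}+\lambda_p\sin^2\frac{\pi p}2\;\nu^p+O(\nu^{p-1}).
\end{equation}

Suppose first that only even integers occur in \eq{bg}. We can then take $\mathcal P=\{2,4,\dots\}$, and every $\Delta_p$ vanishes because of the sine in \eq{ratio}. Conversely, suppose that every $\Delta_p$ vanishes on some interval of frequencies. Being analytic, it vanishes for all $\nu>0$, and \eq{Dhigh} forces $\lambda_p=0$ unless $p$ is an even integer. Then $\ln h^2$ is an even series, and so is $h^2$. We have proved the following criterion.

\begin{quote}
\emph{The relation $|\beta_\nu/\alpha_\nu|^2=e^{-2\pi\nu/H}$ holds to all orders in $1/k$, on an interval of frequencies or equivalently at all frequencies, if and only if the late time expansion of $(\dot a/a)^2$ contains only even powers of $1/a$.}
\end{quote}

The same formulas give the exact order of the failure. Let $\mathcal P$ be generated by the exponents with $\Omega_p\ne0$, and let $q$ be the smallest of these which is not an even integer. All smaller elements of $\mathcal P$ are even, so $q$ is not a sum of them. The leading violation is therefore $\Delta_q(\nu)k^{-q}$, with $\ell_q$ given by Eqs.~(\ref{sol}) and (\ref{first}), however large the even components may be. It does not vanish identically, since $\lambda_q=\Omega_q$.

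In (1+3) dimensions, radiation ($p=4$) and a stiff fluid ($p=6$) thus preserve detailed balance to all orders, while dust ($p=3$) violates it at order $k^{-3}$.

The even components do change the spectrum. By \eq{high}, the coefficient of $k^{-p}$ in $\ln|\alpha_\nu/\alpha_\nu^{dS}|^2$ is $-\frac12\lambda_p\nu^p+o(\nu^p)$ for every $p$, so the spectrum determines the whole series (\ref{bg}). What happens in an even universe is that $|\alpha_\nu|^2$ and $|\beta_\nu|^2$ change by the same factor. This is weaker than the KMS condition, which also demands stationarity, and there is no conflict with Ref.~\cite{BKU}.

\subsection{The effective temperature}

When divided by $k^p$, the two terms displayed in \eq{Dhigh} depend on $k$ only through $\nu/k$. This is the value of $u$ at the moment when the physical wave number $k/a$ equals the gap of the detector. The first term has one extra factor of $\nu$ and shifts the temperature. The second is a prefactor to the Boltzmann ratio.

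Both can be summed over $p$. The proper radius of the event horizon is
\begin{equation}
R(u)=ax\sim1+\sum_{p>0}\frac{\gamma_pu^p}{p+1}.
\end{equation}
Using $\int_{-\pi}^\pi e^{ip\theta}\dd\theta=2\sin(\pi p)/p$ and $2\sin^2(\pi p/2)=1-\cos\pi p$, we obtain
\begin{equation}\label{master}
\frac{|\beta_\nu|^2}{|\alpha_\nu|^2}\simeq\frac{h(u)}{|h(e^{i\pi}u)|}\,e^{-\nu/T(u)},\qquad
\frac1{T(u)}=\int_{-\pi}^{\pi}R(e^{i\theta}u)\,\dd\theta,\qquad u=\frac\nu k .
\end{equation}
The continuation in $u$ is made term by term. The symbol $\simeq$ means that the logarithms of the two sides agree, at every order $k^{-p}$, up to $O(\nu^{p-1})$. It does not assert a uniform approximation at fixed $\nu/k$. In that limit the right hand side is exponentially small and can be masked by the effects of the state and of the switching.

In de Sitter spacetime $R$ is constant and $1/T=2\pi R$. The generalization in \eq{master} has two simple consequences. First, a term with a small exponent enters $1/T$ as it enters $2\pi R$, up to a relative error $O(p^2)$, whereas the Hubble radius $1/h$ would give a relative error $O(p)$. For slow evolution the temperature therefore follows the event horizon. Second, if all the exponents are integers, the integral keeps only the constant term of $R$. \emph{The temperature is then $H/2\pi$ at every order}, and in terms of the total density $\rho\propto h^2$ we have
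\begin{equation}\label{integer}
\frac{|\beta_\nu|^2}{|\alpha_\nu|^2}\simeq\left[\frac{\rho(a)}{\rho(-a)}\right]^{1/2}e^{-2\pi\nu/H},\qquad a=\frac k\nu .
\end{equation}

\section{An example: dust and a cosmological constant}\label{sec:dust}

Let $d=3$ and $h^2=1+\Omega u^3$. The scale factor $a=[2\sinh(3t/2)]^{2/3}$ of Ref.~\cite{SGP} corresponds to $\Omega=4$. For every mass and coupling, $\Delta_{3n}$ vanishes when $n$ is even, and equals $\Omega^n\nu^{3n}/n+O(\nu^{3n-1})$ when $n$ is odd. The prefactor in \eq{integer} is $[(\rho_\Lambda+\rho_m)/(\rho_\Lambda-\rho_m)]^{1/2}$. Its series converges precisely for those modes which reach the frequency $\nu$ after the epoch at which $\rho_m=\rho_\Lambda$.

For the massless minimally coupled field the first correction is elementary at all frequencies. Integrating $\dd x=\dd u/h$ and $\dd\ln z=\dd u/(uh)$ gives
\begin{equation}
a=\frac1x-\frac\Omega8x^2+O(x^5),\qquad z=x\Big[1-\frac\Omega{24}x^3+O(x^6)\Big].
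\end{equation}
It follows that $U=\partial_x^2a/a=2/x^2+O(x^4)$, so $Q_3=0$. As a function of $x$, the mode $v_k$ is unperturbed at this order, and $|c_k|=1+O(k^{-6})$. The whole effect comes from the factor $z^s=x^s(1-\Omega sx^3/24+\dots)$ in \eq{Fdef}, and \eq{Ip} gives
\begin{equation}
\ell_3(s)=-\frac{\Omega s}{24}\frac{G(s+3)}{G(s)}=-\frac\Omega{24}\,s^2(s+2)(s+4).
\end{equation}
This provides an independent check of \sect{sec:all}. The difference $\ell_3(s+2)-\ell_3(s)=-\Omega(s+2)(s+4)(2s+3)/6$ agrees with \eq{first}, and the two leading coefficients agree with \eq{high}.

Since $\kappa^{-3}=-i/k^3$ and $\im\ell_3(\mp i\nu)=\mp\Omega\nu^3/4$, we find
\begin{equation}\label{dust}
\frac{|\alpha_\nu|^2}{|\alpha_\nu^{dS}|^2}=1-\frac{\Omega\nu^3}{2k^3}+O(k^{-6}),\qquad
\frac{|\beta_\nu|^2}{|\beta_\nu^{dS}|^2}=1+\frac{\Omega\nu^3}{2k^3}+O(k^{-6}),
\end{equation}
with the de Sitter spectra of \eq{dsspec}. The order $k^{-6}$ is even and cancels in the logarithm of the ratio. Restoring $H$, we have at every fixed frequency
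\begin{equation}
\ln\frac{|\beta_\nu|^2}{|\alpha_\nu|^2}=-\frac{2\pi\nu}H+\left.\frac{\rho_m}{\rho_\Lambda}\right|_{a=k/\nu}+O(k^{-9}).
\end{equation}
For the massless conformally coupled field $U=0$ and $G=\Gamma(s+1)$, and the same steps multiply the second term by $1-H^2/\nu^2$.

\eq{dust} disagrees with Ref.~\cite{SGP}, where the correction to the spectrum contains a polynomial of degree seven in $\nu$ in place of our $\nu^3(1+\nu^2)$. To see why, we express the mode $\psi_k\propto(u/x)(1+\kappa x)e^{-\kappa x}$ in terms of $z$. For $\Omega=4$ its relative first order change is
\begin{equation}
\frac{\delta\psi_k}{\psi_k}=\frac{z^3}2+\frac{k^2z^5}{6(1-ikz)} .
\end{equation}
The equation for this quantity has the homogeneous solution $z^3/2-3k^2z^5/10+\dots$. Subtracting it, and keeping only the first surviving term at small $z$, gives $7k^2z^5/15$, which is the expression used in Ref.~\cite{SGP}. Both operations matter. The subtraction adds a negative frequency wave of relative amplitude $k^{-3}$, which violates \eq{state} and is as large as the effect being computed. The truncation requires $kz\ll1$, whereas the Fourier integral depends on the region $kz\gtrsim1$.

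\section{Conclusions}\label{sec:concl}

We have determined the mixing coefficients of a scalar field to all orders in $H/k$ for every universe of the form (\ref{bg}), working only in the Friedmann coordinates. The corrections are fixed by the late time geometry, and are the same in every adiabatic vacuum of infinite order.

The approach to de Sitter spacetime falls into three classes. If the expansion rate is even in $1/a$, detailed balance at the Gibbons-Hawking temperature survives to all orders. If only integer powers occur, and some are odd, the high frequency temperature is still $H/2\pi$ but the Boltzmann ratio acquires the prefactor in \eq{integer}. A universe with dust, radiation and a cosmological constant belongs to this class. If non-integer powers occur, the temperature itself is shifted according to \eq{master}.

These are statements about individual modes of large $k$. The total response of a detector, and the Wigner spectrum of Ref.~\cite{LL}, also involve modes of small $k$ and so depend on the state. We have not treated them, nor have we treated slow roll evolution in which the expansion rate has no positive limit.

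\appendix

\section{Proof of the expansion in \eq{exp}}\label{app:exp}

Put $y=kx$, $y_1=kx(t_1)$ and $V(y)=\sqrt{2k}\,v_k$. Then \eq{veq} reads
\begin{equation}\label{Veq}
y^2\mathcal LV=Q(y/k)\,V,\qquad\mathcal L=\partial_y^2+1-\frac{\mu^2-1/4}{y^2}.
\end{equation}
Fix $\delta\in(0,1)$ smaller than every element of $\mathcal P$ and, if $M_0>0$, smaller than $\re\sigma_-$. We say that a $k$-dependent function $X$ on $(0,y_1]$ belongs to $\mathcal C_N$ if, for some $n\ge0$ and all $j\ge0$,
\begin{align}
\partial_y^j(e^{-iy}X)&=O(k^{-N}y^{n-j}),&&1\le y\le y_1,\label{c1}\\
y^{(d-1)/2}X&=X_*+O(k^{-N}y^\delta),&&0<y\le1.\label{c2}
\end{align}
Here $X_*=O(k^{-N})$ is independent of $y$ and vanishes if $M_0>0$, and all bounds are uniform for large $k$. The subclass with $X_*=0$ is called $\mathcal C_N^0$. If $g(x)$ and all its $x\partial_x$ derivatives are $O(x^q)$ with $q\ge\delta$, then multiplication by $g(y/k)$ maps $\mathcal C_N$ into $\mathcal C^0_{N+q}$.

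\paragraph{(a) Small $y$.}
Suppose that $X(1)$ and $X'(1)$ are $O(k^{-N})$ and that $y^2\mathcal LX\in\mathcal C_N^0$. With $\tau=-\ln y\geq0$, the function $\Psi=y^{(d-1)/2}X$ obeys
\begin{equation}\label{Psi}
\partial_\tau^2\Psi+d\,\partial_\tau\Psi+M_0^2\Psi=-e^{-2\tau}\Psi+O(k^{-N}e^{-\delta\tau}).
\end{equation}
The exponents $-\sigma_\pm$ of the left hand side have real part less than $-\delta$, except for a simple zero exponent when $M_0=0$. The propagator is thus bounded, and Gronwall's inequality gives $\Psi=O(k^{-N})$. The whole right hand side is then $O(k^{-N}e^{-\delta\tau})$, and variation of constants gives \eq{c2}. The argument also works if $e^{-2\tau}$ is replaced by any coefficient which is $O(e^{-\delta\tau})$.

\paragraph{(b) The mode belongs to $\mathcal C_0$.}
The amplitude $A=e^{-iy}V$ satisfies $A''+2iA'=UA/k^2$, and $\partial_y^j(U/k^2)=O(y^{-2-j})$. By \eq{state}, $A^{(j)}(y_1)=O(y_1^{-j})$. Since $U/k^2$ is integrable on $[1,y_1]$ uniformly in $k$, Gronwall's inequality shows that $V$, and hence $A$, is bounded there. The identity
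\begin{equation}\label{duh}
A^{(j+1)}(y)=e^{2i(y_1-y)}A^{(j+1)}(y_1)-\int_y^{y_1}e^{2i(y'-y)}\,\partial_{y'}^j(UA/k^2)\,\dd y'
\end{equation}
then gives $A^{(j)}=O(y^{-j})$ by induction, which is \eq{c1}. For $y\le1$ we apply (a), with $e^{-2\tau}$ replaced by $e^{-2\tau}-Q$.

\paragraph{(c) A stability estimate.}
We claim that $X\in\mathcal C_0$, $X(1)=0$ and $y^2\mathcal LX\in\mathcal C_N^0$ together imply $X\in\mathcal C_N$.

The function $V_0(y)=\phi_0(-iy)$ solves $\mathcal LV_0=0$. It has no zeros for $y>0$, because its Wronskian with $V_0^*$ is non-zero. By Hankel's expansion, the $j$th derivatives of $e^{-iy}V_0$ and of its reciprocal are $O(y^{-j})$ for $y\ge1$. Define
\begin{equation}
B=e^{-2iy}(V_0X'-V_0'X),\qquad S=e^{-2iy}V_0\,\mathcal LX,\qquad\mbox{so that}\quad B'+2iB=S .
\end{equation}
For some $n$ we have $B^{(j)}=O(y^{n-j})$ and $S^{(j)}=O(k^{-N}y^{n-j})$. When $j>n+N+1$ we integrate the equation for $B^{(j)}$ from $y_1$, as in \eq{duh}. Since $y_1$ is proportional to $k$, the boundary term is $O(k^{-N}y_1^{n+N-j})$, and we find
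\begin{equation}
B^{(j)}=O(k^{-N}y^{n+N+1-j}).
\end{equation}
The relation $2iB^{(j)}=S^{(j)}-B^{(j+1)}$ extends this bound to all smaller $j$. Integrating $(X/V_0)'=B/(e^{-iy}V_0)^2$ from $y=1$ now gives \eq{c1}, and (a) gives \eq{c2}.

\paragraph{(d) Expansion of the mode.}
In the variable $Y=\kappa x=-iy$, the series $\sum_{p\ge0}\kappa^{-p}\phi_p(Y)$ solves \eq{Veq} formally if
\begin{equation}
\phi_p''-\Big(1+\frac{\mu^2-1/4}{Y^2}\Big)\phi_p=S_p\equiv\sum_{0<q\le p}Q_qY^{q-2}\phi_{p-q}.
\end{equation}
Terms whose index is not in $\mathcal P\cup\{0\}$ are omitted. We work in the sector $|\arg Y|\le3\pi/4$, where $e^Y\phi_0\to1$ at infinity, and choose $Y_0>0$ so that $\phi_0\ne0$ for $|Y|\ge Y_0$. In that region we set
\begin{equation}
\phi_p(Y)=-\phi_0(Y)\int_{Y_0}^Y\frac{\dd Y'}{\phi_0^2(Y')}\int_{Y'}^{+\infty}\phi_0S_p\,\dd Y'',\qquad p>0,
\end{equation}
and we continue $\phi_p$ to the rest of the sector by its differential equation.

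The inner path can be taken along a circular arc to the positive axis and then outwards, so that $\re Y''$ never decreases. By induction, $e^Y\phi_p$ is therefore polynomially bounded at infinity, and Cauchy's estimates give \eq{c1} for $\phi_p(-iy)$ with $N=0$. Step (a), applied along each ray, gives \eq{c2} uniformly in $\arg Y$. All the $\phi_p$ are real for $Y>0$.

For $N\ge1$ the partial sum $W=\sum_{0\le p<N}\kappa^{-p}\phi_p(-iy)$ thus lies in $\mathcal C_0$ and satisfies $y^2\mathcal LW-QW\in\mathcal C_N^0$. Let $c_k=V(1)/W(1)$, which is bounded, and let $X=V-c_kW$. Then $X\in\mathcal C_0$, $X(1)=0$ and $y^2\mathcal LX-QX\in\mathcal C_N^0$. If $X\in\mathcal C_r$, then $QX\in\mathcal C_{r+\delta}^0$, and (c) gives $X\in\mathcal C_{\min(r+\delta,N)}$. After finitely many steps,
\begin{equation}\label{match}
V-c_kW\in\mathcal C_N .
\end{equation}
The normalization of the modes, evaluated at $y=1$, gives
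\begin{equation}
|c_k|^2\,(W^*W'-WW^{*\prime})=2i+O(k^{-N}).
\end{equation}
This fixes the expansion of $|c_k|$ independently of the state. Increasing $N$ changes $c_k$ by $O(k^{-N})$, so by letting $N$ grow slowly enough with $k$ we obtain a single $c_k$ which serves for all $N$.

\paragraph{(e) The transform.}
Write $z^sa^{(3-d)/2}=x^{s+(d-3)/2}g(x,s)$. Then $g\sim\sum_{p\ge0}g_p(s)x^p$, where $g_0=1$ and the $g_p$ are real polynomials, and
\begin{equation}\label{Fy}
F_k(s)=\frac{k^{-s-(d-1)/2}}{\sqrt{2k}}\int_0^{y_1}\dd y\;\chi\,y^{s+(d-3)/2}\,g(y/k,s)\,V(y).
\end{equation}
For any $X\in\mathcal C_N$ and any $s\ne0$ with $\re s\ge0$,
\begin{equation}\label{osc}
\int_0^{y_1}\dd y\;\chi\,y^{s+(d-3)/2}X=O(k^{-N}).
\end{equation}
On $y\le1$ this follows from \eq{c2}, the constant contributing $X_*/s$. On $y\ge1$ we integrate $e^{iy}$ by parts until the integrand is $O(k^{-N}y^{-2})$, using \eq{c1} and $\partial_y^j\chi=O(y^{-j})$. The boundary terms are $O(k^{-N})$ at $y=1$ and vanish at $y_1$. The same estimate controls the terms dropped in deriving \eq{diffF}, since a derivative of $\chi$ vanishes near $x=0$ and to all orders at $y_1$.

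By Eqs.~(\ref{match}) and (\ref{osc}) we may replace $gV$ in \eq{Fy} by its terms of order less than $N$. In each of these we remove $\chi$ and extend the integral to infinity with a factor $e^{-\epsilon y}$, $\epsilon\to0$. The change involves only $y\gtrsim k$, and integration by parts shows that it is smaller than any power of $1/k$. The bounds in (d) then allow us to rotate the contour to $Y>0$. This is done for $\re s>0$ and extends to the imaginary axis by continuity. The result is
\begin{align}
F_k(s)&=c_k\frac{\kappa^{-s-(d-1)/2}}{\sqrt{2k}}\Big[\sum_{0\le p<N}\kappa^{-p}I_p(s)+O(k^{-N})\Big],\nonumber\\
I_p(s)&=\sum_{0\le q\le p}g_q(s)\int_0^\infty\dd Y\,Y^{s+q+(d-3)/2}\phi_{p-q}(Y).\label{Ip}
\end{align}
The $I_p$ are real for $s>0$ and polynomially bounded in the strip $1\le\re s\le3$. By \eq{c2} they continue holomorphically to $\re s>-\delta$, $s\ne0$. Finally $I_0=G$ has no zeros, so we can define the $\ell_p$ by
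\begin{equation}\label{logdef}
\sum_{p\ge0}\kappa^{-p}I_p/G=\exp\sum_{p>0}\kappa^{-p}\ell_p .
\end{equation}
This proves \eq{exp} and the properties stated after it.

\section{Solution of \eq{step}}\label{app:diff}

Let $\mathcal S_r$ denote the functions, holomorphic near the set $\re s\ge0$, $s\neq0$, which have an asymptotic expansion in $s^r,s^{r-1},\dots$ as $|s|\to\infty$, uniform in this half plane and differentiable term by term. We prove \eq{sol}, together with $\ell_p'\in\mathcal S_p$, by induction on $p$.

Suppose that $\ell_q'\in\mathcal S_q$ for all $q<p$. Then $\ell_q(s+c)-\ell_q(s)\in\mathcal S_q$ for $c>0$, while $G(s+c)/G(s+2)\in\mathcal S_{c-2}$ by Stirling's formula. Apart from $\ell_p$ itself, each factor $\kappa^{-q}$ which contributes to the order $\kappa^{-p}$ of \eq{diffL} is thus accompanied by a function in $\mathcal S_q$. Hence $D_p\in\mathcal S_p$.

Let $P$ be a primitive of $D_p$ in $\re s>0$, and put
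\begin{equation}
J(s)=\frac\pi8\int_{-\infty}^\infty\frac{P(s+1+i\tau)}{\cosh^2(\pi\tau/2)}\,\dd\tau .
\end{equation}
Integrate $P(s+2+w)/\sin^2(\pi w/2)$ around the strip $|\re w|\le1$. On both edges the denominator is $\cosh^2(\pi\,\im w/2)$, and the only pole, at $w=0$, has residue $4D_p(s+2)/\pi^2$. This gives $J(s+2)-J(s)=D_p(s+2)$, so $J-D_p$ solves \eq{step}.

The difference $\ell_p-J+D_p$ has period $2$, and is therefore a holomorphic function of $e^{i\pi s}$ in the punctured plane. By \eq{logdef}, $\ell_p$ equals $I_p/G$ plus a polynomial in the lower $\ell_q$. In the strip $1\le\re s\le3$ the functions $I_p$, $J$, $D_p$ and these $\ell_q$ are polynomially bounded, and $1/G$ is bounded by a polynomial times $e^{\pi|\im s|/2}$. The difference thus grows more slowly than $e^{\pi|\im s|}$, and its Laurent series reduces to a constant. Differentiation gives \eq{sol}.

In \eq{sol}, the range $|\tau|>|s|/2$ contributes an exponentially small amount at large $|s|$. In the remaining range we insert the expansion of $D_p$ and expand in $(1+i\tau)/s$, which is permitted because all moments of the kernel are finite. The same applies to the derivatives of \eq{sol}. Hence $\ell_p'\in\mathcal S_p$, which completes the induction.

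\end{document}
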